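\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{exa}[prop]{Example}
\newtheorem{defn}[prop]{Definition}

\newcommand{\kk}{\Bbbk}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
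\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}

\title{Torsion explosion in the syzygies of ladder determinantal ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The regularity of a matrix Schubert variety has a combinatorial formula.
One would like the same for its whole Betti table, at least for vexillary
permutations, whose ideals are the one-sided ladder determinantal ideals.
We show that these Betti tables involve arithmetic: certain equivariant Betti
numbers are $1$ or $0$ according to whether a multiplicative identity holds in the
ground field. It follows that every large prime $p$ changes the Betti numbers
of an ideal of minors in a Young diagram with $O(\log p\log\log p)$ rows and columns.
The same happens for Schubert singularities in Grassmannians, already for
permutations with two descents. With one descent, a tableau formula holds
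for all primes above a quadratic bound.
\end{abstract}
\maketitle

\section{Introduction}
\label{S: Intro}

A matrix Schubert variety $X_w$ is defined by bounding the ranks of the northwest
submatrices of a generic matrix~\cite{Ful,KM}. Let $I_w$ be its ideal in the
polynomial ring $S$ over a field $\kk$, and let
$\beta_i(I_w)=\dim\Tor_i^S(S/I_w,\kk)$ be its Betti numbers.
Several features of the minimal free resolution are known combinatorially.
Its length is the number of inversions of $w$~\cite{Ful}, its Euler characteristic
is the double Grothendieck polynomial~\cite{KM}, and the minimal generators of $I_w$
were found by Gao and Yong~\cite{GY}. Its Castelnuovo--Mumford regularity was
computed by Rajchgot, Robichaux and Weigandt~\cite{RRW} for vexillary $w$, and by
Pechenik, Speyer and Weigandt~\cite{PSW} for all $w$. Chou and Yu~\cite{CY} then
constructed a pipedream that realizes the regularity. None of these answers depends on $\kk$.

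Regularity measures only the height of the Betti table. Woo and
Yong~\cite[Problems~5.3 and~5.4]{WY} asked for the resolution itself and for a
combinatorial description of the Betti numbers. The model is Lascoux's resolution
of the ideal of $t\times t$ minors of a rectangular matrix~\cite{Las}.
Hashimoto~\cite{Has} showed that Lascoux's Betti numbers can fail in characteristic $3$.
Such failures are confined to small primes, because Lascoux's argument uses only
Bott's theorem and complete reducibility. It works for an $n\times m$ matrix
whenever $p>n(m+1)$. Kummini, Lakshmibai, Sastry and Seshadri~\cite{KLSS} extended
the method to some Schubert singularities in Grassmannians.

The natural next case is that of vexillary $w$, for which $I_w$ is a one-sided ladder
determinantal ideal. Topology gives no warning of trouble here. These varieties are open subsets of
Schubert varieties in Grassmannians. They have small resolutions~\cite{Zel}, and their
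intersection cohomology shows none of the torsion that Williamson~\cite{Wil} found in flag varieties.
We show that their syzygies nevertheless have a torsion explosion.
It occurs in both of the following classical families (see~\cite{BV,HT}).
\begin{itemize}
\item[(a)] In an $n\times m$ matrix, bound the rank of the first $c$ columns for various
$c$, and impose one more bound on the rank of the first $n-1$ rows. The result is the
intersection of a Schubert variety in a Grassmannian with the opposite big cell.
The permutation $w$ has descents only at $n-1$ and $n$.
\item[(b)] Take all $t\times t$ minors that lie inside a Young diagram of variables.
\end{itemize}

\begin{thm}
\label{T: Torsion}
There is a constant $\kappa$ with the following property. For every sufficiently large
prime $p$, each of the families \textup{(a)} and \textup{(b)} contains an ideal $I$, on a matrix
with at most $\kappa\log p\log\log p$ rows and columns, such that some $\beta_i(I)$ is
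strictly larger in characteristic $p$ than in characteristic $0$.
\end{thm}

Thus, for some $\epsilon>0$, every sufficiently large prime below $\exp(\epsilon n/\log n)$
is exceptional for some ladder in an $n\times n$ matrix. In particular, the Betti numbers of
these families cannot be computed by an argument that, like Lascoux's, gives the same
answer for all primes above a polynomial bound.

We deduce Theorem~\ref{T: Torsion} from an exact computation, which also has content in
characteristic $0$. A ladder ideal is stable under a group $\Gamma$ of block diagonal
row and column operations, so $\Gamma$ acts on each $\Tor_i$.

\begin{thm}
\label{T: Arithmetic}
Let $h,K$ be positive integers. Let $P$ and $P'$ be sets of $h$ integers in $[20h+20,K]$,
each having gaps at least $6$. Each of the families \textup{(a)} and \textup{(b)} contains an
explicit ideal $I$, on at most $3K$ rows and $5K$ columns, with an index $i$ and a highest
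weight $\gamma$ of $\Gamma$ for which the following holds.
Over any field $\kk$ of characteristic $0$ or greater than $16K^2$, the irreducible
representation of highest weight $\gamma$ occurs in $\Tor_i^S(S/I,\kk)$ exactly once if
\begin{equation}
\label{EQ: Identity}
\prod_{a\in P}\Bigl(1+\frac1a\Bigr)=\prod_{a\in P'}\Bigl(1+\frac1a\Bigr)
\quad\text{in }\kk,
\end{equation}
and it does not occur otherwise. In family \textup{(b)} the minors have size $3h+3$.
\end{thm}

\begin{exa}
For $P=\{64,143\}$ and $P'=\{74,110\}$, both sides of~\eqref{EQ: Identity} equal $45/44$,
so the syzygy is present in characteristic $0$.
Now take $P=\{60,66\}$, $P'=\{79,89\}$ and $K=89$. The number
$61\cdot67\cdot79\cdot89-80\cdot90\cdot60\cdot66=223697$ is a prime greater than $16K^2$.
So the $9\times9$ minors of some Young diagram in a $267\times445$ box acquire
extra syzygies in characteristic $223697$.
\end{exa}

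We do not compute all Betti numbers of ladder ideals, and we do not exclude every conceivable
rule for them. Theorem~\ref{T: Arithmetic} says that any equivariant rule must
decide~\eqref{EQ: Identity}.

Two descents are the fewest possible in Theorem~\ref{T: Torsion}.
With one descent the inductive method of~\cite{KLSS} applies, and we record its outcome in closed form.
If a partition $\mu$ has $\mu_i\neq i$ for all $i$, put
$$
s(\mu)=\#\{i:\mu_i>i\},\qquad
\mu^{\downarrow}=(\mu_1-1,\dots,\mu_{s}-1,\,s,\,\mu_{s+1},\mu_{s+2},\dots)
\quad\text{where } s=s(\mu).
$$
Let $w$ have its only descent at $n$, and put $m=w(n)$. Call $w(1),\dots,w(n)$ the
\emph{pivots}, and let $d(c)$ be the number of pivots greater than $c$.
A \emph{chain} for $w$ starts from the empty partition and does the following for $c=m,m-1,\dots,1$.
\begin{itemize}
\item Add a vertical strip, of some size $\alpha_c$, to obtain a partition $\mu^c$ with at most $d(c)$ rows.
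\item If $c$ is a pivot, replace $\mu^c$ by $(\mu^c)^{\downarrow}$, which is required to be defined.
\end{itemize}
The chain has \emph{weight} $\alpha$, and its \emph{shape} is the final partition $\lambda$.
Its \emph{index} is $|\lambda|-\sum_c s(\mu^c)$, where $c$ runs over the pivots.

\begin{thm}
\label{T: One descent}
Let $w$ be as above, and let $\kk$ have characteristic $0$ or greater than $n(m+1)$.
The multiplicity of $S_\lambda\kk^n$ in the part of $\Tor_i^S(S/I_w,\kk)$ of column
degree $\alpha$ is the number of chains of shape $\lambda$, weight $\alpha$ and index $i$.
\end{thm}

\begin{exa}
Take $w=14523$. In a chain, $\mu^1$ is one of $\emptyset$, $(2)$, $(3)$, $(2,1)$, $(3,1)$, $(3,3)$,
and these occur in $1,3,1,8,3,1$ chains. The shapes are $\emptyset$, $(1,1)$, $(2,1)$,
$(1,1,1)$, $(2,1,1)$, $(2,2,2)$ and the indices are $0,1,2,2,3,4$.
The Betti numbers are therefore $1,9,16,9,1$.
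\end{exa}

In~\S\ref{S: Background} we express syzygies as cohomology and fix notation for Bott's theorem.
In~\S\ref{S: Construction} we construct the ideals of Theorem~\ref{T: Arithmetic}.
In~\S\ref{S: Proofs} we prove the three theorems, assuming one cohomology computation,
Proposition~\ref{P: Main}. That computation occupies~\S\ref{S: Computation}.

\section{Background}
\label{S: Background}

We may take $\kk$ to be algebraically closed. When the matrix has size $n\times m$, we assume
that the characteristic $p$ is $0$ or greater than $n(m+1)$. Up to powers of determinants,
all representations below are polynomial of degree at most $nm$. So they are completely
reducible, and the rules of Cauchy, Pieri and branching hold as in characteristic $0$.
So does Bott's theorem, by~\cite[II.5.5]{Jan}.

\subsection{Ladder ideals and cohomology}
Let $V_a$ be the span of basis vectors $v_1,\dots,v_a$.
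Fix integers $a_k\le a_{k+1}\le\dots\le a_l$ with $a_j\ge j$, and vector spaces $W_k,\dots,W_l$, some
of which may be zero. Put $V=V_{a_l}$, $W=\bigoplus W_j$ and $S=\Sym(V\otimes W)$.
The generic matrix has column blocks $W_l,\dots,W_k$ from left to right.
Let $I$ be generated by the minors that express the following conditions:
\begin{equation}
\label{EQ: Ranks}
\text{the first $a_j$ rows of the blocks $W_l,\dots,W_j$ have rank at most $a_j-j$.}
\end{equation}
Up to unused variables, $I$ is the prime ideal $I_w$ of a vexillary permutation
\cite[\S\S3, 9]{Ful}. Let $\Gamma$ be the product of the groups $\GL(W_j)$ with the group of
block diagonal matrices on $V$ whose blocks end in the rows $a_j$.

Let $Y$ be the variety of flags $U_k\subset\dots\subset U_l$ with $\dim U_j=j$ and
$U_j\subseteq V_{a_j}$. It is a tower of Grassmann bundles. We also write $U_j$ for the
tautological bundles, and $\lambda'$ for the conjugate of a partition $\lambda$.
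The next statement is the Kempf--Lascoux--Weyman technique.

\begin{prop}
\label{P: KLW}
As a representation of $\Gamma$,
$$
\Tor_i^S(S/I,\kk)=\bigoplus_{\lambda^k,\dots,\lambda^l}
H^{|\lambda^k|+\dots+|\lambda^l|-i}\Bigl(Y,\bigotimes_j S_{\lambda^j}U_j\Bigr)
\otimes\bigotimes_j S_{(\lambda^j)'}W_j .
$$
\end{prop}

\begin{proof}
Let $Z\subseteq Y\times\Hom(V,W^*)$ be the annihilator of the subbundle $\bigoplus_jU_j\otimes W_j$.
The subspaces of $V_{a_j}$ killed by $W_l,\dots,W_j$ increase with $j$. Hence the image
of the projection $\phi$ from $Z$ to $\Hom(V,W^*)$ is the locus~\eqref{EQ: Ranks}.
Identify a matrix with its graph $E\subseteq V\oplus W^*$. Then $Z$ is an open subset of the
Schubert variety of flags $U_k\subset\dots\subset U_l\subseteq E$ with
$U_j\subseteq V_{a_j}\oplus W_k^*\oplus\dots\oplus W_{j-1}^*$, and $\phi$ is the restriction
over the big cell of its projection to the Grassmannian.
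By~\cite[Theorem~3.3.4]{BK}, $R\phi_*\cO_Z$ is the structure sheaf of the image.
Now apply~\cite[Theorem~5.1.2]{Wey} and the Cauchy formula.
\end{proof}

\subsection{Beads}
Let $B=\{b_1>\dots>b_d\}$ be a set of integers, which we picture as beads on a line.
Write $\bS_B$ for the irreducible representation of $\GL_d$ of highest weight $(b_i-d+i)_i$.
This weight is a partition when $b_d\ge0$, and $\bS_{B+1}=\bS_B\otimes\det$.
To \emph{raise} or \emph{lower} a bead is to move it one step to an empty position.
We use the following standard rules (see~\cite[Chapters 2 and 4]{Wey}).

\begin{itemize}
\item \emph{Pieri.} If $\dim E=d$, then $\bS_BE\otimes E$ is the sum of the $\bS_{B'}E$ in which
$B'$ is obtained by raising one bead. If that bead starts at $u$, then the split Casimir operator
$\Omega=\sum E_{ab}\otimes E_{ba}$ acts on the summand by $u-d+1$.
\item \emph{Branching.} If $G=\{g_0>\dots>g_d\}$, then $\bS_G(E\oplus\kk)$ is the sum of the
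$\bS_RE$ in which $R=\{\rho_1>\dots>\rho_d\}$ \emph{interlaces} $G$, meaning $g_i\le\rho_i<g_{i-1}$.
\item \emph{Bott.} On $\Gr(d,E)$, the bundle $\bS_AU\otimes\bS_{B-d}(E/U)$ has no cohomology
if $A$ meets $B$. Otherwise its only cohomology is $\bS_{A\cup B}E$, in degree
$\#\{(a,b)\in A\times B:a>b\}$. The same holds for Grassmann bundles.
\end{itemize}

\section{The construction}
\label{S: Construction}

Fix $h,K,P,P'$ as in Theorem~\ref{T: Arithmetic}. Put $q=-2$, $b=-10(2h+1)$ and $N=2h+2$. Define
\begin{align*}
C&=P\cup\{-1-a:a\in P'\}\cup\{-10\}, & G&=H\cup(C-4)\cup\{K+1\},\\
H&=\{q\}\cup\{b,b+2,\dots,b+2h-2\}, & R&=(H+1)\cup C,
\end{align*}
and
$$
A=H\cup\{q-1,q-2,b-1,b-2\}\cup(C-2)\cup(C-3)\cup(C-4)\cup[K+2,3K+7].
$$
Let $r=|R|=3h+2$, $k=|A|=2K+7h+14$ and $n=k+r+1$.
Write $G=\{g_0>\dots>g_r\}$ and $R=\{\rho_1>\dots>\rho_r\}$.
Let $T$ be the set of negative elements of $G$. The following properties are read off from the definitions.
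\begin{itemize}
\item[(P1)] $R$ interlaces $G$. A bead $t\in H$ of $G$ lies under the bead $t+1$ of $R$,
and a bead $c-4$ lies under the bead $c$.
\item[(P2)] $|C|=N-1$, $|T|=N$ and $\max T=q$. No two elements of $T$ are consecutive, and
$T$ contains none of $c,c-1,c-2$ for $c\in C$.
\item[(P3)] $A$ and $R$ are disjoint. The maximal runs of consecutive integers in $A\cup R$ are
the singletons $\{c\}$ with $c\in C$, and longer runs whose three lowest elements lie in $A$.
\item[(P4)] $k\ge g_0-\min A$.
\end{itemize}

Put $V=V_n$, $V'=V_{n-1}$ and $e=v_n$. From now on, $Y$ is the variety of flags
$$
U_k\subset U_{k+1}\subset\dots\subset U_n=V\qquad\text{with}\qquad U_k\subseteq V'.
$$
The ideals attached to this $Y$ belong to family (a).
Put $\delta=k+r-g_r$. For $0\le i\le r$, put $L_i=U_{k+i+1}/U_{k+i}$ and $e_i=g_i+\delta-k-i$.
Then $e_0>\dots>e_r=0$. Define
$$
\cL=\bS_{A+\delta}U_k\otimes\bigotimes_{i=0}^rL_i^{e_i},
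\qquad
\cE=\cL\otimes U_{n-N+1}\otimes\textstyle\bigwedge^2U_{n-N}.
$$

\begin{lem}
\label{L: Polynomial}
We have $\cE=\bigotimes_jS_{\lambda^j}U_j$ for partitions $\lambda^j$ with
$\sum_j\lambda^j_1\le4K+3h+17$. For $k<j<n$, the partition $\lambda^j$ has $j$ nonzero rows.
\end{lem}

\begin{proof}
We have $\cL=\bS_{A+k-g_0}U_k\otimes\bigotimes_{i=1}^r(\det U_{k+i})^{e_{i-1}-e_i}$, and the
first factor is polynomial by (P4). Since $n-N>k$, each of the two remaining factors of $\cE$
adds a column to a rectangle. The first rows have total length $\max A+r-g_r+3$, and $g_r\ge-K-5$.
\end{proof}

The following is our main computation. We prove it in~\S\ref{S: Computation}.

\begin{prop}
\label{P: Main}
There is an integer $\ell$, independent of $\kk$, such that the multiplicity of
$\bS_{(A\cup R)+\delta}V'$ in $H^{\ell+1}(Y,\cE)$ is $1$ if~\eqref{EQ: Identity} holds, and $0$ otherwise.
\end{prop}

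To reach family (b) we add $r$ rows. Let $Y^+$ be the variety of flags $U_k\subset\dots\subset U_n$
with $U_j\subseteq V_{j+r}$. For $Y^+$, all the rank bounds in~\eqref{EQ: Ranks} equal $r$. On $Y^+$ define
$$
\cE^+=\cE\otimes(\det U_n)^r\otimes\bigotimes_{j=k+1}^{n-1}\det(U_n/U_j).
$$
By Lemma~\ref{L: Polynomial}, this is again a product of polynomial Schur functors of the $U_j$.
The total length of the first rows has grown by $r$.
The proof of the next lemma is a standard weight argument, as in~\cite{Tel}.

\begin{lem}
\label{L: Unmixed}
The part of $H^{i+\binom{r+1}2}(Y^+,\cE^+)$ of degrees $r,r-1,\dots,1$ in
$v_{n+1},\dots,v_{n+r}$ is $H^i(Y,\cE)\otimes(\det V_n)^r$.
\end{lem}

\begin{proof}
For $n\le a\le n+r$, let $Y_a\subseteq Y^+$ be the smooth subvariety where $U_n\subseteq V_a$.
Thus $Y_n=Y$ and $Y_{n+r}=Y^+$. Put $\cE_n=\cE\otimes(\det U_n)^r$. For $a>n$, put $j=a-r-1$ and
$\cE_a=\cE_{a-1}\otimes\det(U_n/U_j)$. The normal bundle of $Y_{a-1}$ in $Y_a$ is
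$(U_n/U_j)^*\otimes\kk v_a$, of rank $n-j\le r$.

Let $\mathbb G_m$ scale $v_a$. For a fixed component $F\subseteq Y_a$, let $\cN_+$ and $\cN_-$ be the
parts of the normal bundle of positive and negative weight. Filter $Y_a$ by the
Bia{\l}ynicki-Birula strata that are tangent to $\cN_-$. The cohomology of $\cE_a$ with support in
the stratum of $F$ is built from the groups
$$
H^{*-\operatorname{rk}\cN_+}\bigl(F,\ \cE_a\otimes\det\cN_+\otimes(\Sym^x\cN_+^*)^*\otimes\Sym^y\cN_-^*\bigr),
\qquad x,y\ge0 .
$$
If $F\neq Y_{a-1}$, then $v_a\in U_n$ on $F$. Since $\cE_a$ is $(\det U_n)^{r+1}$ times a product of
polynomial Schur functors, all these groups have weights greater than $r$.
If $F=Y_{a-1}$, then $\cN_-=0$, and only the term $x=y=0$ has weight $n-j$.
So the part of $H^{i+n-j}(Y_a,\cE_a)$ of weight $n-j$ is $H^i(Y_{a-1},\cE_{a-1})$. Induct on $a$.
\end{proof}

\section{Proof of main theorems}
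\label{S: Proofs}

\begin{proof}[Proof of Theorem~\ref{T: Arithmetic}]
For family (a), take $Y$ as in~\S\ref{S: Construction}, with $\dim W_j=\lambda_1^j$.
Then every $S_{(\lambda^j)'}W_j$ is nonzero. By Proposition~\ref{P: KLW}, the number in
Proposition~\ref{P: Main} is the multiplicity of an irreducible representation of $\Gamma$
in $\Tor_i$, where $i=\sum|\lambda^j|-\ell-1$. Here the degree in $v_n$ is determined by the total degree.
For family (b), use $Y^+$, $\cE^+$ and Lemma~\ref{L: Unmixed} in the same way.

In both cases there are at most $n+r=2K+13h+19\le3K$ rows and at most $4K+6h+19\le5K$ columns.
Since $3K(5K+1)\le16K^2$, our standing assumption on $\kk$ holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: Torsion}]
Let $h$ be the least integer with $2^h>p$. By Chebyshev's estimates, there is $K=O(h\log h)$ with
$K\ge40h+40$ such that the interval $((K+1)/2,K]$ contains $6h$ primes.
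Taking every third one gives a set $\Pi$ of $2h$ primes with gaps at least $6$.
For large $p$ we have $p>16K^2$.

For $P\subseteq\Pi$, the fraction $\prod_{a\in P}(a+1)/a$ is in lowest terms, because each $a+1$
is even and at most $K+1$. So different subsets give different rational numbers.
There are $\binom{2h}h\ge2^h>p$ subsets of size $h$. Hence two of them, $P\neq P'$, satisfy
\eqref{EQ: Identity} modulo $p$ but not in $\mathbb Q$.

Let $I$ and $i$ be given by Theorem~\ref{T: Arithmetic}. The characters of $\Tor_i$ in characteristics
$0$ and $p$ differ, so some multigraded Betti number differs. The Hilbert function of $S/I$ does not
depend on the field~\cite{KM}, so $S/I$ is flat over $\mathbb Z$. By semicontinuity, no multigraded
Betti number decreases in characteristic $p$. Therefore $\beta_i(I)$ increases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: One descent}]
The ideal $I_w$ says that the first $c$ columns of an $n\times m$ matrix have rank at most $n-d(c)$.
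Apply Proposition~\ref{P: KLW} to the full flag variety of $\kk^n$, placing column $c$ in $W_{d(c)}$.
The part of $\Tor_i$ of column degree $\alpha$ is
$H^{|\alpha|-i}(\bigotimes_c\bigwedge^{\alpha_c}U_{d(c)})$.

As in~\cite{KLSS}, we forget the subspaces one at a time, starting with the smallest.
Before forgetting $U_d$, use Pieri's rule to split the product of the factors involving $U_d$
into a direct sum of bundles $S_\mu U_d$. Bott's theorem then adjoins the bead $d$ to the
beads $\mu_i+d-i$. If some $\mu_i=i$, all direct images vanish. Otherwise the only one is
$S_{\mu^\downarrow}U_{d+1}$, in degree $s(\mu)$. We can follow each direct summand separately,
so no cancellation occurs. The summands that survive to the end correspond to the chains.
\end{proof}

\section{Proof of Proposition~\ref{P: Main}}
\label{S: Computation}

Let $\pi:Y\to\Gr(k,V')$ be the projection. Put $Q'=V'/U_k$ and $Q=V/U_k=Q'\oplus\kk e$, so that
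$\pi$ is the full flag bundle of $Q$. We suppress the shift by $\delta$ in bead sets for $U_k$ and $V'$,
and the shift by $\delta-k$ in bead sets for $Q$ and $Q'$. Bott's theorem then simply takes unions.
All bead positions lie in an interval of length less than $5K$, so they remain distinct in $\kk$.

Put $Q_1=V/U_{n-N+1}$ and $Q_2=Q_3=V/U_{n-N}$. Put $T_1=T\setminus\{q\}$ and $T_2=T_3=T$.
By (P2), $Q_i$ is filtered by the lines $L_j$ with $g_j\in T_i$. The complex
\begin{equation}
\label{EQ: Resolution}
\cL\otimes[V\to Q_1]\otimes[V\to Q_2]\otimes[V\to Q_3]
\end{equation}
resolves $\cL\otimes U_{n-N+1}\otimes U_{n-N}\otimes U_{n-N}$. The part that is antisymmetric
in the last two factors resolves $\cE$. We first describe the relevant cohomology of the terms
of~\eqref{EQ: Resolution} by polynomials in three variables. Then we solve the resulting linear equations.

\subsection{A polynomial model}
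In this subsection $Q'$ and $Q$ are vector spaces. Suppose that $R$ interlaces a bead set $G'$, and put
$$
\cH_j(G')=\Hom_{\GL(Q')}\bigl(\bS_RQ',\ \bS_{G'}Q\otimes Q^{\otimes j}\bigr).
$$
Let $\xi$ span $\cH_0(G')$ and put $\xi_j=\xi\otimes e^{\otimes j}$.

\begin{defn}
A \emph{word} for $G'$ is a sequence $(u_1,\dots,u_j)$ such that one can successively raise beads at
the positions $u_1,\dots,u_j$, and $R$ still interlaces the result.
When we do not mention $G'$, we mean a word for $G$. A word is \emph{negative} if all its entries are negative.
\end{defn}

\begin{exa}
\label{E: Words}
By (P1), the negative words of length two are the pairs $(u,v)$ of distinct elements of $T$,
and the pairs $(u,u+1)$ with $u\in T\setminus H$.
\end{exa}

By the Pieri and branching rules, $\cH_j(G')$ is a sum of lines indexed by words.
Let $X_i$ be the split Casimir between the $i$th factor $Q$ and the product of all earlier factors.
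We add to all the $X_i$ the constant that makes $X_i$ act on the line of a word by $u_i$.
An element of $R$ is never an eigenvalue.
The transposition $s_i$ of adjacent factors $Q$ satisfies $s_iX_{i+1}=X_is_i+1$ and commutes with the other $X$'s.
This is the usual action of the degenerate affine Hecke algebra~\cite{AS}.
Since $s_i$ fixes $\xi_j$, we have $s_if(X)\xi_j=(\sigma_if)(X)\xi_j$, where
\begin{equation}
\label{EQ: Sigma}
(\sigma_if)(\dots,x,y,\dots)=\frac{1}{y-x}\,f(\dots,x,y,\dots)+\frac{y-x-1}{y-x}\,f(\dots,y,x,\dots).
\end{equation}
The operators $\sigma_i$ define an action of $S_j$ on polynomials. It commutes with multiplication by
symmetric polynomials and preserves a common bound on the degree in each variable.
Note that $\sigma_if$ and $f$ agree wherever $x_{i+1}=x_i+1$.

For $D\subseteq R$, let $R_D$ be obtained by lowering the beads in $D$.
Since $Q=Q'\oplus\kk e$, Pieri's rule gives a decomposition
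\begin{equation}
\label{EQ: Last factor}
\Hom(\bS_R,F\otimes Q)=\Hom(\bS_R,F)\oplus\bigoplus_\rho\Hom(\bS_{R_{\{\rho\}}},F),
\end{equation}
natural in the $\GL(Q')$-module $F$. Here $\rho$ runs over the beads of $R$ that can be lowered.
For $F=\bS_{G'}Q$, this gives a basis of $\cH_1(G')$ consisting of $\xi_1$ and one vector
$\eta_\rho$ for each $R_{\{\rho\}}$ that interlaces $G'$.

\begin{lem}
\label{L: Cyclic}
The vector $\eta_\rho$ is a nonzero multiple of $(X_1-\rho)^{-1}\xi_1$.
The vector $\xi_j$ has a nonzero component on the line of every word.
\end{lem}

\begin{proof}
On $F\otimes Q'$, the difference of the split Casimirs of $Q$ and $Q'$ takes values in $F\otimes e$.
By Pieri's rule, the split Casimir of $Q'$ plus our constant acts on $\eta_\rho$ by $\rho$.
So $(X_1-\rho)\eta_\rho\in\kk\xi_1$, which proves the first claim.
Thus $\xi_1$ is a cyclic vector for $X_1$, and each of its eigencomponents is nonzero.
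Each is a multiple of the vector $\xi$ of the raised bead set, so the second claim follows by induction.
\end{proof}

Let $\chi(x)=\prod_{c\in C}(x-c)$ and $\Xi_j=\prod_i\chi(X_i)^{-1}\xi_j$. By Lemma~\ref{L: Cyclic}, the map
$f\mapsto f(X)\Xi_j$ identifies functions on words with $\cH_j(G')$, and it carries $\sigma_i$ to $s_i$.

\begin{defn}
Let $\cP_j$ be the space of polynomials in $x_1,\dots,x_j$ of degree at most $|C|$ in each variable.
Let $\cW_j\subseteq\cP_j$ consist of those that vanish whenever $x_i=c-1$ and $x_{i'}=c$ for some
$i<i'$ and $c\in C$.
\end{defn}

These are wheel conditions, of the kind studied in~\cite{FJMM}.
Suppose that $R_D$ interlaces $G'$ for every $D\subseteq C$. By (P1), this holds if $G'$ is obtained from
$G$ by a word of length at most three. Put
$$
\cV_j(G')=\bigoplus_{D\subseteq C}\Hom\bigl(\bS_RQ',\ \bS_{R_D}Q'\otimes Q^{\otimes j}\bigr)\subseteq\cH_j(G').
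$$

\begin{lem}
\label{L: Wheel}
The map $f\mapsto f(X)\Xi_j$ is an isomorphism from $\cW_j$ to $\cV_j(G')$. Their dimension is the number
of sequences of length $j$ in $C\cup\{0\}$ in which no element of $C$ is repeated.
\end{lem}

\begin{proof}
We induct on $j$, proving the statement for all the pairs $(R_D,C\setminus D)$ in place of $(R,C)$.
By~\eqref{EQ: Last factor}, $\cV_j$ is the direct sum of the space $\cV_{j-1}$ for $(R,C)$ and the spaces
$\cV_{j-1}$ for $(R_{\{c\}},C\setminus\{c\})$, where $c\in C$. This gives the stated dimension of $\cV_j$.
The decomposition commutes with $X_1,\dots,X_{j-1}$. In the summand of $c$, the vector $\xi_{j-1}$ becomes
$s_{j-1}\cdots s_1(\eta_c\otimes e^{\otimes(j-1)})$. By Lemma~\ref{L: Cyclic} and~\eqref{EQ: Sigma}, this is a multiple of
$$
\frac1{X_j-c}\prod_{i<j}\frac{X_i-c+1}{X_i-c}\ \xi_j .
$$
So $\cV_j$ is spanned by the images of polynomials of the forms
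$$
g(x_1,\dots,x_{j-1})\,\chi(x_j)
\qquad\text{and}\qquad
g(x_1,\dots,x_{j-1})\,\frac{\chi(x_j)}{x_j-c}\prod_{i<j}(x_i-c+1),
$$
where $g$ lies in the space $\cW_{j-1}$ for $C$ and for $C\setminus\{c\}$, respectively.
All of these lie in $\cW_j$.

It remains to bound $\dim\cW_j$. Suppose that $f\in\cW_j$ vanishes at every sequence $(c_1,\dots,c_j)$ of the
stated kind. We show by induction on $i$ that $f(x_1,\dots,x_i,c_{i+1},\dots,c_j)=0$.
By the inductive hypothesis, this polynomial vanishes at $x_i=0$, and at $x_i=c$ for each $c\in C$ not among
$c_{i+1},\dots,c_j$. For every other $c\in C$ it vanishes at $x_i=c-1$.
These are $|C|+1$ distinct values, so the polynomial is zero. Hence $f=0$, and $\dim\cW_j\le\dim\cV_j$.
\end{proof}

\subsection{The terms of the complex}
For a bundle $F$ on $Y$, put
$$
\cM^d(F)=\Hom_{\GL(V')}\bigl(\bS_{A\cup R}V',\ H^d(Y,\cL\otimes F)\bigr).
$$
Let $\ell=\binom{r+1}2+\#\{(a,\rho)\in A\times R:a>\rho\}$, and write $\cM=\cM^\ell$.

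\begin{lem}
\label{L: Terms}
If $F$ is a product of three factors from $V,Q,Q_1,Q_2,Q_3$, then $\cM^d(F)=0$ for $d\neq\ell$. Moreover:
\begin{enumerate}
\item $\cM(Q^{\otimes3})=\cH_3(G)$, compatibly with permuting the factors.
\item The maps from this space to $\cM(Q_i\otimes Q\otimes Q)$ and, for $i<j$, to $\cM(Q_i\otimes Q_j\otimes Q)$ are onto.
They restrict functions to the words with $u_1\in T_i$, and to the words with $u_1\in T_i$ and $u_2<0$, respectively.
\item Each space in \textup{(1)} and \textup{(2)} is thus a sum of spaces $\cH_a(G')$, where $a$ is the number of factors $Q$.
Replacing all these factors by $V$ gives an injection whose image is the sum of the spaces $\cV_a(G')$.
\end{enumerate}
\end{lem}

\begin{proof}
We first work on the Grassmannian. For a bead set $R'$ and $a\le3$, we compare the multiplicities of
$\bS_{A\cup R}V'$ in the cohomology of the two sides of
\begin{equation}
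\label{EQ: Compare}
\bS_AU_k\otimes\bS_{R'}Q'\otimes V'^{\otimes a}\longrightarrow\bS_AU_k\otimes\bS_{R'}Q'\otimes Q'^{\otimes a}.
\end{equation}
By Bott's theorem, the right side contributes $\Hom(\bS_RQ',\bS_{R'}Q'\otimes Q'^{\otimes a})$, in degree $\ell-\binom{r+1}2$.

The left side contributes only if $A\sqcup R'$ is obtained from $A\cup R$ by $a$ lowerings.
If a bead moves, so does every bead under it in its run. Suppose that a bead moves in one of the longer runs of (P3).
The highest such bead in that run is among the lowest three, so it starts at a position of $A$.
This position is not refilled: either the next bead of the run stays in place, or all three moves have been used.
This is impossible. So only beads of $C$ move, and each moves at most once because $c-2\in A$.
Thus $R'=R_D$ for some $D\subseteq C$.

When $R'=R_D$, the kernel of~\eqref{EQ: Compare} contributes nothing. Indeed, it is filtered by bundles
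$\bS_{A'}U_k\otimes\bS_{R''}Q'$ in which $A'$ has a larger sum than $A$, and $R''\ge R_D$ entrywise.
If $A'\sqcup R''=A\cup R$, then $R''$ avoids $C-1$, so $R''\ge R$. Comparing sums gives a contradiction.
So~\eqref{EQ: Compare} induces an isomorphism on multiplicity spaces if $R'=R_D$ with $D\subseteq C$,
and its source contributes zero otherwise.

Call a bead set $\{g_0'>\dots>g_r'\}$ \emph{relevant} if $g_i'\le\rho_i$ for all $i\ge1$.
Either side of~\eqref{EQ: Compare} contributes only if $R'\le R$. So by the branching rule, only the summands
$\bS_{G'}Q$ with $G'$ relevant matter in the direct images under $\pi$.

Consider a line bundle $\bigotimes L_i^{e_i+\epsilon_i}$ with all $\epsilon_i\ge0$. Its beads are $g_i+\epsilon_i$.
If $g_i+\epsilon_i\ge g_{i-1}$ for some $i$, then at least $i+1$ beads exceed $\rho_i$, and the direct image is zero or irrelevant.
Otherwise the beads decrease, and the direct image lies in the top degree $\binom{r+1}2$.
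Hence, on bundles filtered by such line bundles, the relevant part of $R\pi_*$ is exact and lies in the top degree.
Since $V=V'\oplus\kk e$ and $Q=Q'\oplus\kk e$, this proves the vanishing statement and (1).
It also proves (3) once we know (2).

By exactness, the map $Q\to Q_i$ projects the relevant part of $\bS_GQ\otimes Q$ onto the summands in which a bead of $T_i$ is raised.
This gives the first map in (2). Let $E_i\subseteq\cH_3(G)$ be the span of the words with $u_1\notin T_i$.
The second map is onto, with kernel $E_i+s_1E_j$. Here $E_j\subseteq E_i$ is the span of the words with $u_1>0$.
By~\eqref{EQ: Sigma}, $E_j+s_1E_j$ is the span of the words with $u_1>0$ or $u_2>0$. This proves (2).
\end{proof}

Let $\cC^\bullet$ be the complex obtained by applying $\cM$ to~\eqref{EQ: Resolution}.
By Lemma~\ref{L: Terms}, the multiplicity in Proposition~\ref{P: Main} is the dimension of the antisymmetric part $H^1(\cC^\bullet)^-$.

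We now make this space explicit. For $f\in\cP_3$ and an ordering $ijl$ of $123$, let $f^{ijl}$ be the polynomial
obtained from $f$ by putting the tensor factors in that order. For example,
$$
f^{123}=f,\qquad f^{213}=\sigma_1f,\qquad f^{132}=\sigma_2f,\qquad f^{231}=\sigma_2\sigma_1f .
$$
Put $\omega_{i,c}(f)=f^{ijl}(x,c-1,c)\in\cP_1$. This does not depend on the order of $j$ and $l$. Define subspaces of $\cP_3$ by
\begin{align*}
\cA_i&=\{f:\ \omega_{i,c}(f)\text{ vanishes on $T_i$ for all }c\in C\},\\
\cB_i&=\{f:\ f^{ijl}(u,x_2,x_3)=0\text{ for all }u\in T_i\},\\
\cB_{ij}&=\{f:\ f^{ijl}(u,v,x_3)=0\text{ for all negative words $(u,v)$ with }u\in T_i\}\qquad(i<j).
\end{align*}
Since $|T|=N=\dim\cP_1$, we have $\cB_2=\cB_3=0$.

Lemmas~\ref{L: Wheel} and~\ref{L: Terms} give $\cC^0=\cW_3$. With interpolation in the first variable, they also give
$\cC^1=\bigoplus_i\cA_i/\cB_i$. The $ij$ term of $\cC^2$ injects into $\cM(Q_i\otimes Q_j\otimes Q)$.
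A word of length two has at least $|G|-2\ge N$ continuations. So $f\in\cP_3$ maps to zero in
$\cM(Q_i\otimes Q_j\otimes Q)$ exactly when $f\in\cB_{ij}$. Therefore
\begin{equation}
\label{EQ: H1}
H^1(\cC^\bullet)=\frac{\{(f_1,f_2,f_3)\in\cA_1/\cB_1\oplus\cA_2\oplus\cA_3:\ f_i-f_j\in\cB_{ij}\text{ for }i<j\}}{\{(f,f,f):f\in\cW_3\}} .
\end{equation}
Exchanging the last two factors sends $(f_1,f_2,f_3)$ to $(\sigma_2f_1,\sigma_2f_3,\sigma_2f_2)$.

\subsection{Solving the equations}
We need two interpolation lemmas.

\begin{lem}
\label{L: Omega}
The map $f\mapsto(\omega_{i,c}(f))_{i,c}$ on $\cP_3$ has kernel $\cW_3$. Its image consists of all families
$(y_{i,c})$ in $\cP_1$ with $y_{1,c}(c-2)=y_{2,c}(c-2)=y_{3,c}(c-2)$ for every $c\in C$.
\end{lem}

\begin{proof}
All the polynomials $f^{ijl}$ take the same value at $(c-2,c-1,c)$. So the image lies in the stated space,
which has dimension $|C|(3N-2)$. By Lemma~\ref{L: Wheel}, this is also the codimension of $\cW_3$.
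It therefore suffices to show that the kernel lies in $\cW_3$.
The kernel is stable under $S_3$. If $f$ lies in it, then $f$ and $\sigma_1f$ vanish at $(x,c-1,c)$.
By~\eqref{EQ: Sigma}, $f(c-1,x,c)=0$. The same holds for $\sigma_2f$, so $f(c-1,c,x)=0$.
\end{proof}

Put $\tau(x)=\prod_{u\in T}(x-u)$ and $\tau_u(x)=\tau(x)/(x-u)$. Let $\cK$ be the span of the $2h+1$ polynomials
$$
\tau_t(x_1)\tau_t(x_2)\tau_t(x_3)\quad(t\in H),
\qquad
\tau_t(x_1)\tau_t(x_2)\tau_q(x_3)\quad(t\in H\setminus\{q\}).
$$

\begin{lem}
\label{L: K}
We have $f\in\cB_{23}\cap(\cB_{12}+\cB_{13})$ if and only if $f^{231}\in\cK$.
\end{lem}

\begin{proof}
For a set $Z$ of at most $N$ positions, no two consecutive, let $Z^{[2]}$ consist of the pairs of distinct elements of $Z$
and the pairs $(v,v+1)$ with $v\in Z$. Interpolating one variable at a time shows that these $|Z|^2$ points impose
independent conditions on $\cP_2$. By Example~\ref{E: Words}, the only points of $T^{[2]}$ that are not words are
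the $(t,t+1)$ with $t\in H$. Hence $f\in\cB_{23}$ if and only if
\begin{equation}
\label{EQ: B23}
f^{231}=\sum_{t\in H}\tau_t(x_1)\tau_t(x_2)\,y_t(x_3)\qquad\text{for some }y_t\in\cP_1 .
\end{equation}

Next we describe $\cB_{12}+\cB_{13}$. For $u\in T_1$, let $Z_u$ be the set of $v$ such that $(u,v)$ is a negative word.
Let $J_u\subseteq\cP_2$ consist of the polynomials that vanish when the first variable lies in $Z_u$.
Write $\sigma$ for the operator~\eqref{EQ: Sigma} on $\cP_2$. By interpolation in $x_1$, we have
$f\in\cB_{12}+\cB_{13}$ if and only if $f(u,\cdot,\cdot)\in J_u+\sigma J_u$ for all $u\in T_1$.

We claim that $J_u+\sigma J_u$ is the space of polynomials in $\cP_2$ vanishing on $Z_u^{[2]}$.
One inclusion follows from~\eqref{EQ: Sigma}. If $u\notin H$, then $|Z_u|=N$ and both spaces are zero.
If $u\in H$, then $Z_u=T\setminus\{u\}$ and $J_u=\tau_u\otimes\cP_1$.
By~\eqref{EQ: Sigma}, $\sigma(\tau_u\otimes y)\in J_u$ forces $y$ to vanish on $Z_u$.
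So $\dim(J_u+\sigma J_u)\ge2N-1=N^2-(N-1)^2$, which proves the claim.

Now let $f$ satisfy~\eqref{EQ: B23}. A point $(u,v,v')$ with $u\in T_1$ and $(v,v')\in Z_u^{[2]}$ is either a negative word,
or $(u,t,t+1)$ with $t\in H\setminus\{u\}$. The polynomial $f^{231}$ vanishes on all negative words.
Each $\sigma_i$ preserves this property, because exchanging $u_i$ and $u_{i+1}$ in a word gives a word unless $u_{i+1}=u_i+1$.
So $f$ vanishes on all negative words. At the remaining points, applying~\eqref{EQ: Sigma} twice to
$f=\sigma_1\sigma_2f^{231}$ gives
$$
f(u,t,t+1)=\frac{t-u-1}{t-u+1}\ \tau_t(t)\,\tau_t(t+1)\,y_t(u).
$$
The factor in front of $y_t(u)$ is nonzero by (P2). Thus $f\in\cB_{12}+\cB_{13}$ if and only if each $y_t$ vanishes
on $T\setminus\{t,q\}$. This says that $y_t$ lies in the span of $\tau_t$ and $\tau_q$.
\end{proof}

\begin{lem}
\label{L: H1}
The map $(f_1,f_2,f_3)\mapsto(f_2-f_3)^{231}$ is an isomorphism from $H^1(\cC^\bullet)^-$ to
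$$
\cK_0=\{\Psi\in\cK:\ \Psi(c-2,c-1,c)=0\text{ for all }c\in C\}.
$$
\end{lem}

\begin{proof}
We use~\eqref{EQ: H1}. The map kills coboundaries, and it lands in $\cK$ by Lemma~\ref{L: K}.
For $i=2,3$, the polynomial $\omega_{i,c}(f_i)$ has $N$ roots, so it is zero.
Evaluating at $c-2$ shows that the map lands in $\cK_0$.

For injectivity, take an antisymmetric cocycle with $f_2=f_3=f$. For $u\in T_1$, the polynomial
$(f_1-f)(u,\cdot,\cdot)$ lies in $J_u$, so it is a product of polynomials in one variable.
It is negated by $\sigma$, so it vanishes on the line $x_3=x_2+1$. Hence it is zero, and $f_1\equiv f$ modulo $\cB_1$.
Now $\omega_{2,c}(f)=\omega_{3,c}(f)=0$, so $\omega_{1,c}(f)$ vanishes at $c-2$ as well as on $T_1$.
These are $N$ roots, so $\omega_{1,c}(f)=0$. By Lemma~\ref{L: Omega}, $f\in\cW_3$ and the cocycle is a coboundary.

For surjectivity, suppose that $f^{231}\in\cK_0$. By Lemma~\ref{L: K}, we have $f\in\cB_{23}$ and
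$f=b_2-b_3$ with $b_2\in\cB_{12}$ and $b_3\in\cB_{13}$.
The polynomials $\omega_{2,c}(b_2)$ and $\omega_{3,c}(b_3)$ agree at $c-2$, and $\tau_q(c-2)\neq0$.
So Lemma~\ref{L: Omega} provides $g\in\cP_3$ such that for all $c\in C$,
$$
\omega_{1,c}(g)\in\kk\,\tau_q,\qquad\omega_{2,c}(g)=-\omega_{2,c}(b_2),\qquad\omega_{3,c}(g)=-\omega_{3,c}(b_3).
$$
Then $(g,g+b_2,g+b_3)$ is a cocycle that maps to $f^{231}$. Since $f^{231}$ is symmetric in $x_1$ and $x_2$,
we have $\sigma_2f=f$. So the antisymmetric part of this cocycle has the same image.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P: Main}]
By Lemma~\ref{L: H1}, we must compute $\dim\cK_0$. To $\Psi\in\cK$ attach the rational function
$$
\varphi(x)=\frac{(x-q)\,\Psi(x-2,x-1,x)}{\tau(x-2)\,\tau(x-1)\,\tau(x)} .
$$
By (P2), $\Psi\in\cK_0$ if and only if $\varphi$ vanishes on $C$. Put $\theta_j=1/((x-j)(x-j-1))$.
The two kinds of generators of $\cK$ are sent to
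$$
\theta_{t+1}+\frac{t-q}{2}\,(\theta_{t+1}-\theta_t)\quad(t\in H),
\qquad\qquad
\theta_{t+1}\quad(t\in H\setminus\{q\}).
$$
So $\Psi\mapsto\varphi$ is an isomorphism from $\cK$ to the span of $\theta_{-1}$ and $\theta_b,\theta_{b+1},\dots,\theta_{b+2h-1}$.
Put $\Delta(x)=\prod_{j=b}^{b+2h}(x-j)$. By partial fractions, this span consists of the functions
$$
\frac{y(x)}{x(x+1)\Delta(x)},\qquad\deg y\le2h+1,
$$
whose residues at $0$ and $-1$ add up to zero. Such a function vanishes on $C$ exactly when $y$ is a scalar multiple of $\chi$.
Hence $\dim\cK_0$ is $1$ if $\chi(0)/\Delta(0)=\chi(-1)/\Delta(-1)$, and $0$ otherwise. This condition reads
$$
\prod_{c\in C}\frac{c+1}{c}=\prod_{j=b}^{b+2h}\frac{j+1}{j}=\frac{b+2h+1}{b}=\frac9{10}.
$$
The element $c=-10$ contributes $9/10$ to the left side, and $c=-1-a$ contributes $(1+1/a)^{-1}$.
What remains is~\eqref{EQ: Identity}.
\end{proof}

\end{document}
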